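\documentclass[a4paper, 10pt, twoside, notitlepage]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Proof of the Surface Energy Limit in a Microscopic, Two-Dimensional Two-Well Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the $\Gamma$-convergence theorem of Kitavtsev, Luckhaus and R\"uland for a lattice model of the square-to-rectangular transformation in the surface energy regime. Two-well rigidity is derived from the isoperimetric inequality on two intersecting circles, without degree theory and without inverting the deformation. The resulting $H^1$ bound on lattice lines lets us cut off transition layers by an explicit formula instead of a grid construction. A halving argument provides optimal layers for all lattice spacings and fits them to the clamped boundary data.
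\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the energy of twin boundaries in an atomistic model of a two-dimensional martensitic phase transition. Kitavtsev, Luckhaus and R\"uland introduced the model in \cite{KLR14} and identified its sharp-interface limit in \cite[Theorem 1]{KLR}. Our purpose is to prove their theorem by a shorter and more elementary route.

\subsection{Macroscopic, continuum models}

The continuum counterpart of the problem is the limit $\epsilon\to0$ of
\[
\int_\Omega \epsilon^{-1}W(\nabla u)+\epsilon|\nabla^2u|^2\,dx,
\]
where $W$ vanishes on two rank-one connected wells. It was determined by Conti, Fonseca and Leoni \cite{CFL} without frame indifference, and by Conti and Schweizer \cite{CS1,CS2} for frame-indifferent energies in the plane. Davoli and Friedrich \cite{DF} treated higher dimensions with an additional anisotropic penalization. A recent account of the literature is given in \cite{DDFS}.

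The difficulty lies in the upper bound. An optimal transition layer has to be made affine away from its interface, although it may contain small inclusions of the wrong phase. Conti and Schweizer showed that, despite these inclusions, most pairs of points nearly keep their distance. An upper bound on the distance follows by integrating along a segment. For the lower bound they invert the deformation on a large set by means of degree theory. They then interpolate on a self-similar grid whose edges all join such pairs. Further rigidity estimates for compatible wells can be found in \cite{Lo05,Lo08,CC,JL}.

\subsection{The microscopic two-well problem}

The proof in \cite{KLR} transfers the strategy of Conti and Schweizer to the lattice. The compactness part has been generalized in \cite{ALP,KLLR}, but we know of no other proof of the $\Gamma$-limit. References to numbered statements in \cite{KLR} are to the arXiv version.

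\subsubsection{Setting}

Let $a,b>0$ with $a\neq b$ and $ab=1$. The wells are
\[
K:=SO(2)U_0\cup SO(2)U_1,\qquad U_0=\diag(a,b),\quad U_1=\diag(b,a).
\]
A matrix in a given well is determined by its value on one nonzero vector. There is a rotation $Q$ such that
\begin{equation}\label{eq:twin}
(U_0-QU_1)(e_1-e_2)=0,\qquad (U_0-Q^{-1}U_1)(e_1+e_2)=0 .
\end{equation}
Its angle $\vartheta$ satisfies $\cos\vartheta=2ab/(a^2+b^2)$, so that $0<|\vartheta|<\pi/2$. We fix $\lambda\in(0,1)$ and put
\[
F_\lambda:=\lambda U_0+(1-\lambda)QU_1,\qquad \Omega:=\{|x_2|\le1,\ |x_1+x_2|\le4\}.
\]
Note that $\det F_\lambda=1$.

\begin{defi}[Deformations, admissibility]
Let $n>0$. An \emph{$n$-deformation} is a continuous map $u:\R^2\to\R^2$ which is affine on the triangles
\[
\Delta_z^\pm:=\conv\{z,\,z\pm e_1/n,\,z\pm e_2/n\},
\]
where the \emph{sites} $z$ form a translate of $n^{-1}\Z^2$. It is \emph{admissible in} a set $G$ if $\det\nabla u>0$ on all triangles contained in $G$. For $n\in\N$, the class $\mathcal A_n^{F_\lambda}$ consists of the $n$-deformations with sites $n^{-1}\Z^2$ which are admissible in $\Omega$ and satisfy, for some $c\in\R^2$,
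\begin{equation}\label{eq:bc}
u(x)=F_\lambda x\ \text{ if }x_1+x_2\le-4,\qquad u(x)=F_\lambda x+c\ \text{ if }x_1+x_2\ge4 .
\end{equation}
\end{defi}

The energy of a site $z$ is $h_u(z):=h(F^+,F^-)\ge0$, where $F^\pm$ is the gradient of $u$ on $\Delta_z^\pm$. The columns of $F^\pm$ are the difference quotients of $u$ along the four bonds at $z$. We abbreviate
\[
\Theta(F^+,F^-):=\sum_{F,F'\in\{F^+,F^-\}}|Fe_1\cdot F'e_2| .
\]

\begin{defi}[Hamiltonian]
We assume that there are $c,C>0$ such that, for all $F^\pm\in\R^{2\times2}$ and all $V\in K$,
\begin{align}
h(F^+,F^-)&\ge c\min_{l\in\{0,1\}}\sum_\pm\dist^2(F^\pm,O(2)U_l),\tag{H1}\label{H1}\\
h(F^+,F^-)&\le C\sum_\pm|F^\pm-V|^2+C\,\Theta(F^+,F^-).\tag{H2}\label{H2}
\end{align}
The \emph{energy measure} of an $n$-deformation and the \emph{Hamiltonian} are
\[
\mu_u:=\frac1n\sum_z h_u(z)\,\delta_z,\qquad H_n(u):=\frac1{n^2}\sum_{z\in\Omega}h_u(z)=\frac1n\,\mu_u(\Omega).
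\]
\end{defi}

\begin{remark}[The model Hamiltonian]
The density of \cite[Definition 1.3]{KLR} is $h=\gamma\,\bar h_0\bar h_1+(1-\gamma)k$, where
\[
\bar h_l=\sum_\pm\sum_{i=1}^2\big(|F^\pm e_i|^2-|U_le_i|^2\big)^2+\Theta(F^+,F^-).
\]
Here $k$ is comparable to $|F^+|^2+|F^-|^2$, and $\gamma$ is a cut-off which equals one on a ball containing the wells in its interior. On bounded sets $\bar h_l\ge c\sum_\pm|(F^\pm)^TF^\pm-U_l^2|^2$, and $\max\{\bar h_0,\bar h_1\}\ge c$. This gives \eqref{H1}. The bound \eqref{H2} is clear near $(V,V)$ and follows from quadratic growth elsewhere. The general class of \cite[Definition 1.4]{KLR} is covered as well.

We take the absolute values in $\Theta$ term by term, since otherwise $\Theta$ would vanish for all affine maps. The quadratic upper bound near the wells which is stated in \cite{KLR} requires these terms to be squared. Our hypotheses hold both with and without the squares.
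\end{remark}

In what follows, constants may depend on $a$, $b$, $\lambda$ and the constants in \eqref{H1}, \eqref{H2}. We often use the rescaling $u^{p,r}(x):=r^{-1}u(p+rx)$. It turns an $n$-deformation into an $rn$-deformation, and
\begin{equation}\label{eq:zoom}
\mu_{u^{p,r}}(G)=r^{-1}\mu_u(p+rG).
\end{equation}

\subsubsection{Main results}

Let $X$ be the set of Lipschitz maps $u:\Omega\to\R^2$ with $\nabla u\in BV(\Omega;K)$ which satisfy \eqref{eq:bc} on the two slanted sides. We denote by $J$ the union of these sides and the jump set of $\nabla u$.

\begin{theorem}[{\cite[Theorem 1]{KLR}}]\label{thm}
Assume \eqref{H1} and \eqref{H2}. Then $nH_n$ $\Gamma$-converges in $L^1(\Omega)$ to
\[
E_{surf}(u):=\begin{cases}\int_J\sigma\,d\Ha&\text{if }u\in X,\\ \infty&\text{otherwise,}\end{cases}
\]
where the density $\sigma$ is given by the layer energies of Definitions \ref{def:layer} and \ref{def:limit}. That is:
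\begin{itemize}
\item[(a)] If $u_n\in\mathcal A_n^{F_\lambda}$ and $u_n\to u$ in $L^1(\Omega)$, then $\liminf nH_n(u_n)\ge E_{surf}(u)$.
\item[(b)] For each $u\in X$ there are $u_n\in\mathcal A_n^{F_\lambda}$ with $u_n\to u$ in $L^1(\Omega)$ and $\limsup nH_n(u_n)\le E_{surf}(u)$.
\end{itemize}
\end{theorem}

Our proofs of compactness and of the lower bound follow \cite{KLR}. The three difficult parts of the upper bound are replaced as follows.

\emph{Rigidity.} The two wells have the same determinant, so areas are preserved whatever the phase. If two intersecting circles avoid the phase boundary, the isoperimetric inequality then fixes the distance between their intersection points, from above and from below (Lemma \ref{lem:circles}). The use of isoperimetry in this problem is due to Lorent \cite{Lo08}, who obtained a non-optimal exponent. Comparing the union and the intersection of two discs gives the optimal one, and we have not found this argument elsewhere. It replaces the degree theory and the partial inversion in \cite[Section 2.2]{KLR}. The averaging over pairs of points in Lemma \ref{lem:local} is as in \cite{CS2,JL}.

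\emph{Cutting.} We deduce an optimal $L^2$ estimate for $\nabla u$ outside a small union of discs (Proposition \ref{prop:rigid}). Its proof is modelled on Lipschitz truncation \cite{AF}, and its form on Korn inequalities for functions with small jump set \cite{CFI,Fr}. Most lattice lines miss the discs, and from such a line we interpolate by one formula. This replaces the grid construction and the coarea argument in \cite[Proposition 3.1, Appendices C and D]{KLR}.

\emph{Scales.} As in \cite{CS2,KLR}, a layer for a given $n$ is cut out of a layer on a much finer lattice. We do this by repeated halving (Lemma \ref{lem:half}), which also controls the rotations on both sides of the layer up to $o(n^{-1/2})$. Some such control is needed, because both ends of $\Omega$ are clamped and undoing a rotation by an angle $\theta$ through interpolation costs an energy of order $n\theta^2$. We did not find this point addressed in \cite{KLR}.

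Besides textbook facts we use two results which are also used in \cite{KLR}: the structure theorem of Dolzmann and M\"uller \cite{DM} and the one-well estimate of Friesecke, James and M\"uller \cite{FJM}. Both are stated below. No statement of \cite{KLR,CS1,CS2} is assumed.

\subsection{Organization of the article}

Section \ref{sec:rig} contains the compactness result and the two-well rigidity estimate. In Section \ref{sec:surf} we define the layer energies, construct optimal layers with affine ends, and prove Theorem \ref{thm}.

\section{Rigidity}\label{sec:rig}

We first describe the limits of sequences with bounded energy. We then prove a quantitative estimate for regions of small energy.

\subsection{Compactness}

We begin with the spin argument of \cite{KLR}. Assign to each site $z$, and to the triangles $\Delta_z^\pm$, a \emph{phase} $\chi\in\{0,1\}$ which attains the minimum in \eqref{H1}. A matrix with positive determinant has distance at least $c$ from $(O(2)\setminus SO(2))U_l$. Hence
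\begin{equation}\label{eq:dist}
\dist^2(\nabla u,SO(2)U_\chi)\le C\,h_u(z)\quad\text{on }\Delta_z^\pm,\text{ if }\det\nabla u>0\text{ there}.
\end{equation}
Two neighboring sites share a bond, and $|U_0e_i|\ne|U_1e_i|$. So there is $c_0>0$ such that neighbors with $h_u<c_0$ have the same phase. We call $z$ \emph{bad} if $h_u(z)\ge c_0$. A set $G$ contains at most $Cn\mu_u(G)$ bad sites, and
\begin{equation}\label{eq:phase}
\chi\text{ is locally constant at distance at least $2/n$ from the bad sites.}
\end{equation}

Let $D$ be bounded, open and convex. We call $u$ a \emph{laminate} in $D$ if there is a locally finite family of disjoint open chords of $D$, with normals $(1,1)$ or $(1,-1)$, such that $\nabla u\in K$ is constant between the chords and changes well across each of them. The theorem of Dolzmann and M\"uller \cite{DM} states that a Lipschitz map with $\nabla u\in K$ a.e.\ is a laminate if $\{\nabla u\in SO(2)U_0\}$ has finite perimeter in $D$.

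\begin{prop}[Compactness]\label{prop:comp}
Let $n_j\to\infty$, and let $u_j$ be $n_j$-deformations, admissible in $D$, with $\mu_{u_j}(D)$ bounded. Then along a subsequence $\nabla u_j\to\nabla u$ in $L^2_{loc}(D)$, where $u$ is a laminate whose chords have total length at most $C\liminf\mu_{u_j}(D)$.
\end{prop}

\begin{proof}
By \eqref{eq:phase}, the phases $\chi_j$ have variation at most $C\mu_{u_j}(D)$ on any compact subset of $D$, for large $j$. So a subsequence converges in $L^1_{loc}$ to some $\chi\in BV(D;\{0,1\})$, with variation at most $C\liminf\mu_{u_j}(D)$. By \eqref{eq:dist}, $\dist(\nabla u_jU_\chi^{-1},SO(2))\to0$ in $L^2_{loc}$.

We now use an argument of Kinderlehrer, as in \cite{KLR}. Let $\nabla u$ be a weak limit of $\nabla u_j$. Then $\nabla u\,U_\chi^{-1}$ lies in the linear span of $SO(2)$. Its determinant is one, by weak continuity of $\det\nabla u_j$. Thus $\nabla u\in SO(2)U_\chi$, and $u$ is a laminate by \cite{DM}. The convergence is strong because $|\nabla u_j|\to|U_0|=|\nabla u|$ in $L^2_{loc}$.
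\end{proof}

\begin{remark}\label{rmk:bdry}
By \eqref{eq:dist}, $\dist(\nabla u_j,K)\to0$ in $L^2$ on any union of admissible triangles whose sites carry bounded energy. Hence the convergence holds in $L^2(\Omega)$ for $u_j\in\mathcal A_{n_j}^{F_\lambda}$ with $n_jH_{n_j}(u_j)$ bounded. Likewise it holds up to the clamped lines considered in Section \ref{sec:surf}.
\end{remark}

\begin{lem}[Clamped sides]\label{lem:side}
Let $u$ be a laminate in a convex polygon, with chords of finite total length. If $u-F_\lambda x$ is constant on a side $\Sigma$ with normal $(1,1)$, then no chord ends in the relative interior of $\Sigma$.
\end{lem}

\begin{proof}
Suppose that a chord ends at such a point $p$. It is perpendicular to $\Sigma$. Chords parallel to $\Sigma$ cannot come close to $p$, since they would cross it. Perpendicular chords near $p$ have length bounded below, so there are only finitely many. Thus, near $p$, $u$ is affine on each side of the chord, and its derivative along $\Sigma$ jumps at $p$. This contradicts the assumption.
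\end{proof}

\subsection{Two-well rigidity}

The main result of this section is the following estimate. We put
\[
\hat K:=O(2)U_0\cup O(2)U_1 .
\]

\begin{prop}[Two-well rigidity]\label{prop:rigid}
For open rectangles $D'\Subset D$ there are $\eta,C>0$ with the following property. Let $u$ be an $n$-deformation, admissible in $D$, with $\mu_u(D)+1/n\le\eta$. Then there are a matrix $A$ and a set $\omega$ such that
\[
\int_{D'\setminus\omega}|\nabla u-A|^2\,dx\le\frac Cn\,\mu_u(D).
\]
The set $\omega$ is covered by discs whose radii are at least $1/n$ and sum to at most $C\mu_u(D)$.
\end{prop}

The proof rests on the isoperimetric inequality in Hurwitz's form: a closed Lipschitz curve $\gamma$ in $\R^2$, simple or not, satisfies $\frac12\oint\gamma\wedge d\gamma\le\text{length}(\gamma)^2/(4\pi)$.

\begin{lem}[Two circles]\label{lem:circles}
Let $d=|x-y|>0$, and let $B,B'$ be the two closed discs of radius $d/\sqrt2$ whose boundaries pass through $x$ and $y$. Let $v:B\cup B'\to\R^2$ be Lipschitz, with tangential derivative $v'$ on the circles, and suppose that
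\[
\delta:=\frac1d\int_{\partial B\cup\partial B'}(|v'|-1)_+\,d\Ha+\frac1{d^2}\int_{B\cup B'}|\det\nabla v-1|\le1 .
\]
Then $\big||v(x)-v(y)|-d\big|\le C\delta d$, with an absolute constant $C$.
\end{lem}

\begin{proof}
By scaling, the radii equal one. Write $|v(x)-v(y)|=(1+e)d$. Then $|e|\le C$, since $\delta\le1$. The points $x,y$ divide each circle into a short arc of length $\pi/2$ and a long arc of length $3\pi/2$, which we orient counterclockwise. For such an arc $\Gamma$ and a map $f$, let
\[
I(f,\Gamma):=\frac12\int_\Gamma(f-f(x))\wedge df
\]
be the signed area between $f(\Gamma)$ and its chord.

Let $\Gamma^c$ be the complementary arc on the same circle and $\theta$ its length. Put $I_0:=I(\id,\Gamma^c)=\frac12(\theta-\sin\theta)$. Let $\Phi$ be the complex affine map which agrees with $v$ at $x$ and $y$. The closed curve given by $v$ on $\Gamma$ and by $\Phi$ on $\Gamma^c$ has length at most $2\pi+e\theta+C\delta$. The isoperimetric inequality yields
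\[
I(v,\Gamma)+(1+e)^2I_0\le\pi+e\theta+\frac{e^2\theta^2}{4\pi}+C\delta .
\]
For both values of $\theta$ we have $\theta^2/(4\pi)\le I_0$. Since $I(\id,\Gamma)=\pi-I_0$, it follows that
\begin{equation}\label{eq:arc}
I(v,\Gamma)-I(\id,\Gamma)\le e\sin\theta+C\delta .
\end{equation}

For the two long arcs, $\sin\theta=1$. They bound $B\cup B'$, so by Stokes' theorem the left sides of \eqref{eq:arc} add up to $\int_{B\cup B'}(\det\nabla v-1)\ge-C\delta$. Hence $e\ge-C\delta$. For the two short arcs, $\sin\theta=-1$. They bound $B\cap B'$, and the same argument gives $e\le C\delta$.
\end{proof}

\begin{lem}[Local rigidity]\label{lem:local}
There are $\Lambda\ge1$ and $\eta_0,C>0$ with the following property. Let $r\ge1$, and let $u$ be a $1$-deformation, admissible in $B_{\Lambda r}$, with $m:=\mu_u(B_{\Lambda r})\le\eta_0r$. Then there is an affine map $P$ with $\dist(\nabla P,\hat K)\le C\sqrt m/r$ such that $|u-P|\le C\sqrt m$ in $B_r$, outside a set of area $r^2/100$.
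\end{lem}

\begin{proof}
\emph{Step 1: Most pairs keep their distance.}
For $x\ne y$ in $B_r$ and $l\in\{0,1\}$, take the two circles of Lemma \ref{lem:circles} for the points $U_lx$, $U_ly$, and map them back by $U_l^{-1}$. Let $\Gamma(x,y)$ be the union of the four resulting ellipses. It is connected, has length at most $Cr$, and lies in $B_{(\Lambda-2)r}$ for a suitable $\Lambda$. On this disc define $f:=\sqrt{h_u(z)}$ on $\Delta_z^\pm$, so that $\int f^2\le m$ and $\int f\le Cr\sqrt m$.

If $y-x$ is fixed and $x$ varies, then $\Gamma(x,y)$ moves by translation. By Fubini's theorem, the mean of $\int_{\Gamma(x,y)}f\,d\Ha$ over all pairs is therefore at most $C\sqrt m$. For the same reason, $\Gamma(x,y)$ comes within distance $2$ of a given site for a fraction of at most $C/r$ of the pairs. There are at most $C\eta_0r$ bad sites in $B_{\Lambda r}$.

Fix $\theta>0$, and let the constants depend on it. If $\eta_0$ is small, then all but a fraction $\theta$ of the pairs are \emph{regular}, meaning that
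\[
|x-y|\ge cr,\qquad\int_{\Gamma(x,y)}f\,d\Ha\le C\sqrt m,\qquad\dist(\Gamma(x,y),\text{bad sites})\ge2 .
\]
For a regular pair, $\Gamma(x,y)$ lies in a single phase $l$ by \eqref{eq:phase}. We apply Lemma \ref{lem:circles} to $v=u\circ U_l^{-1}$. By \eqref{eq:dist}, $|v'|\le1+Cf$ on the circles. In \emph{either} phase, $|\det\nabla u-1|\le C(f+f^2)$. Hence $\delta\le C\sqrt m/r\le1$ if $\eta_0$ is small, and
\begin{equation}\label{eq:pair}
|u(x)-u(y)|^2=|U_l(x-y)|^2+O(r\sqrt m),\qquad l=\chi(x)=\chi(y).
\end{equation}

\emph{Step 2: Three anchor points.}
A fixed positive fraction of all triples in $B_r$ span a triangle of area at least $r^2/10$. Let $\theta$ be a small absolute constant. By Chebyshev's inequality we find such a triple $x_0,x_1,x_2$ which is pairwise regular, and such that all $x\in B_r$ outside a set of area $r^2/100$ form a regular pair with each $x_i$. All these points have the same phase $l$.

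Define the matrix $M$ by $MU_l(x_i-x_0)=u(x_i)-u(x_0)$ for $i=1,2$. Polarizing \eqref{eq:pair} gives
\[
M^TM=\mathrm{Id}+O(\sqrt m/r),\qquad M^T(u(x)-u(x_0))=U_l(x-x_0)+O(\sqrt m).
\]
So $P(x):=u(x_0)+MU_l(x-x_0)$ has the required properties.
\end{proof}

We now patch these affine maps together and apply the one-well estimate \cite[Theorem 3.1]{FJM}. It states that, for a bounded Lipschitz domain $G$ and $v\in H^1(G;\R^2)$, there is $R\in SO(2)$ with
\[
\|\nabla v-R\|_{L^2(G)}\le C(G)\,\|\dist(\nabla v,SO(2))\|_{L^2(G)},
\]
where $C(G)$ is invariant under dilations of $G$.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\emph{Step 1: The exceptional set.}
By \eqref{eq:zoom} we may pass to a $1$-deformation on $nD$. Let $\mu$ be its energy measure restricted to $nD$, with total mass $m\le\eta n$. For a small $\eta_1>0$ put
\[
\omega:=\{x:\ \mu(B_r(x))>\eta_1r\text{ for some }r\ge1\}.
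\]
By Vitali's lemma, this open set is covered by discs of radii at least one whose sum is at most $5m/\eta_1$. It remains to find $A$ with $\int_{nD'\setminus\omega}|\nabla u-A|^2\le Cm$.

Let $\varrho(x):=1+\dist(x,\R^2\setminus\omega)/(100\Lambda)$, so that $\varrho\le1+m/\eta_1$. The disc $B_{4\Lambda\varrho(x)}(x)$ lies in a disc of radius $104\Lambda\varrho(x)$ centered outside $\omega$. Hence
\begin{equation}\label{eq:small}
\mu(B_{4\Lambda\varrho(x)}(x))\le104\Lambda\eta_1\varrho(x).
\end{equation}
If first $\eta_1$ and then $\eta$ are chosen small, Lemma \ref{lem:local} applies to $B_{4\varrho(x)}(x)$ for every $x\in nD'$.

\emph{Step 2: Patching.}
Take a maximal disjoint family of discs $B_{\varrho_k/5}(x_k)$, where $x_k\in nD'$ and $\varrho_k=\varrho(x_k)$. Since $\varrho$ has Lipschitz constant $1/(100\Lambda)$, the discs $B_{\varrho_k/2}(x_k)$ cover $nD'$, and the discs $B_{4\Lambda\varrho_k}(x_k)$ have bounded overlap. Thus $m_k:=\mu(B_{4\Lambda\varrho_k}(x_k))$ satisfies $\sum m_k\le Cm$.

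Let $\varphi_k$ be a smooth partition of unity on $nD'$, supported in $B^k:=B_{\varrho_k}(x_k)$, with $|\nabla\varphi_k|\le C/\varrho_k$. Let $P_k$ be the affine map of Lemma \ref{lem:local} for $B_{4\varrho_k}(x_k)$, and set $v:=\sum\varphi_kP_k$.

Write $j\sim k$ if $B^j$ meets $B^k$. In this case $\varrho_j/\varrho_k\in[0.9,1.1]$ and $B^k\subset B_{4\varrho_j}(x_j)$. So $|P_j-P_k|\le C(\sqrt{m_j}+\sqrt{m_k})$ on at least half of $B^k$. As $P_j-P_k$ is affine, the same bound holds for $|P_j-P_k|+\varrho_k|\nabla P_j-\nabla P_k|$ on all of $B^k$. Therefore
\begin{equation}\label{eq:patch}
|\nabla v-\nabla P_k|+\dist(\nabla v,\hat K)\le\frac C{\varrho_k}\sum_{j\sim k}\sqrt{m_j}\qquad\text{in }B^k\cap nD'.
\end{equation}

\emph{Step 3: Conclusion.}
By \eqref{eq:small}, the right side of \eqref{eq:patch} is at most $C\sqrt{\eta_1}$. For small $\eta_1$, the continuous field $\nabla v$ thus stays near one component $SO(2)M$ of $\hat K$. The one-well estimate for $v\circ M^{-1}$ and \eqref{eq:patch} give a matrix $A$ with
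\[
\int_{nD'}|\nabla v-A|^2\le C\sum_km_k\le Cm .
\]
Finally, suppose that $B^k$ is not contained in $\omega$. Then $\varrho_k\le1.1$, so the set excluded in Lemma \ref{lem:local} has area less than $1/4$. Hence $|u-P_k|\le C\sqrt{m_k}$ on at least half of each triangle which meets $B^k$. Since $u-P_k$ is affine on such a triangle, $|\nabla u-\nabla P_k|\le C\sqrt{m_k}$ in $B^k$. With \eqref{eq:patch} we obtain $\int_{nD'\setminus\omega}|\nabla u-\nabla v|^2\le Cm$.
\end{proof}

\section{Surface Energies}\label{sec:surf}

We define the limiting energy in Section \ref{sec:def}, construct optimal layers in Section \ref{sec:aux}, and assemble them in Section \ref{sec:Gamma}.

\subsection{Setting}\label{sec:def}

For a unit vector $\nu\in\{(\pm1,\pm1)/\sqrt2\}$ we put $\tau:=\nu^\perp$ and use the coordinates $s=x\cdot\tau$, $t=x\cdot\nu$.

\begin{defi}[Transitions and profiles]
A \emph{transition} is a triple $T=(V_-,V_+,\nu)$ with $V_+\in K$, $V_-\ne V_+$ and $V_-\tau=V_+\tau$, of one of two kinds.
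\begin{itemize}
\item \emph{Internal}: $V_-\in K$. The cell is $\Omega_T:=\{|x_2|\le1,\ |t|\le2\sqrt2\}$.
\item \emph{Boundary}: $V_-=F_\lambda$ and $\nu=\pm(1,1)/\sqrt2$, so that $V_+\in\{U_0,QU_1\}$. The cell is $\Omega_T:=\{|x_2|\le1,\ 0\le t\le4\sqrt2\}$, a translate of $\Omega$.
\end{itemize}
The \emph{profile} of $T$ is $v_T(x):=V_\pm x$ for $\pm t\ge0$.
\end{defi}

In connection with a boundary transition, all deformations are understood to be \emph{clamped}. This means that $\{t=0\}$ passes through sites, that $u-F_\lambda x$ is constant on $\{t\le0\}$, and that the sites with $t<0$ are omitted from $\mu_u$.

\begin{defi}[Boundary and internal layer energies]\label{def:layer}
For a transition $T$ let
\[
C_T:=\inf\Big\{\liminf_{n\to\infty}\mu_{v_n}(\Omega_T):\ v_n\to v_T\text{ in }L^1(\Omega_T)\Big\},\qquad\sigma_T:=\frac{C_T}{2\sqrt2}.
\]
Here $v_n$, $n\in\N$, are $n$-deformations with sites $n^{-1}\Z^2$ which are admissible in $\Omega_T$. In the boundary case we require $v_n=F_\lambda x$ on $\{t\le0\}$.
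\end{defi}

Every $u\in X$ is a laminate by \cite{DM}. By Lemma \ref{lem:side}, each chord joins the bottom of $\Omega$ to the top and so has length $2\sqrt2$. Hence there are finitely many chords $\Sigma_1,\dots,\Sigma_L$, which we order from left to right. Let $\Sigma_0$ and $\Sigma_{L+1}$ be the two clamped sides. If we extend $u$ by \eqref{eq:bc}, each $\Sigma_k$ carries a transition $T_k$.

\begin{defi}[Limiting energy]\label{def:limit}
For $u\in X$ we put $\sigma:=\sigma_{T_k}$ on $\Sigma_k$, so that
\[
E_{surf}(u)=\sum_{k=0}^{L+1}C_{T_k}.
\]
\end{defi}

\begin{remark}
The numbers $C_T$ are the energies $C_\pm$ and $B_\pm$ of \cite[Definition 3.2]{KLR}, and the sum is that of \cite[Definition 3.3]{KLR}. We have fixed two conventions. The density is normalized by the length $2\sqrt2$ of an interface, so that the sum equals the integral. The kink of a boundary profile is placed on the clamped side. The printed formula puts it in the middle of $\Omega$, which would give $B_\pm=\infty$ because $F_\lambda\notin K$.
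\end{remark}

\subsection{Properties of the energy and auxiliary results}\label{sec:aux}

We start with a local lower bound.

\begin{lem}[Localization]\label{lem:lower}
We have $C_T<\infty$, and $C_T>0$ if $T$ is internal. Let $n_j\to\infty$, and let $u_j$ be $n_j$-deformations, admissible in a bounded open set $G$, with $\nabla u_j\to\nabla v_T$ in $L^2_{loc}(G)$. Then
\[
\liminf\mu_{u_j}(G)\ge\sigma_T\,\Ha(G\cap\{t=0\}).
\]
\end{lem}

\begin{proof}
The gradient of the lattice interpolant of $v_T$ is $V_\pm$, except on triangles cut by $\{t=0\}$. There its columns are $V_\pm e_1$ and $V_\mp e_2$, and its determinant is positive because $|\vartheta|<\pi/2$. So the interpolants are admissible, and they have bounded energy by \eqref{H2}. Thus $C_T<\infty$. Positivity follows from the length bound in Proposition \ref{prop:comp}.

For small $\delta$ we can cover all but an arbitrarily small part of $G\cap\{t=0\}$ by finitely many disjoint cells $p+\delta\Omega_T\subset G$ with $p\in\{t=0\}$. For each cell choose sites $p_j\to p$, on $\{t=0\}$ in the boundary case, and put $\delta_j:=\lfloor\delta n_j\rfloor/n_j$. Up to additive constants, the maps $u_j^{p_j,\delta_j}$ are competitors in Definition \ref{def:layer} for the indices $\lfloor\delta n_j\rfloor$. The missing indices can be filled in with the interpolants. By \eqref{eq:zoom}, $\liminf\mu_{u_j}(p_j+\delta_j\Omega_T)\ge\delta C_T$. Summing over the cells proves the claim.
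\end{proof}

A boundary layer may prefer to pass through the other phase first. We call $T=(F_\lambda,V,\nu)$ \emph{reducible} if
\begin{equation}\label{eq:red}
C_T\ge C_{(F_\lambda,V',\nu)}+C_{(V',V,\nu)},\qquad\text{where }\{V,V'\}=\{U_0,QU_1\}.
\end{equation}
All other transitions, including the internal ones, are \emph{irreducible}. If \eqref{eq:red} holds, then $(F_\lambda,V',\nu)$ is irreducible, because internal transitions have positive cost.

For the rest of this subsection we fix an irreducible $T$ and write $\sigma=\sigma_T$. Let
\[
S:=\{|s|<1,\ |t|<1\},\qquad Z_\pm:=\{|s|<\tfrac12,\ \tfrac14<\pm t<\tfrac12\}.
\]

\begin{defi}[Almost optimal layers]
An $n$-deformation $u$ is \emph{$(\alpha,\beta)$-optimal} if it is admissible in $S$, if $\mu_u(S)\le2\sigma+\beta$, and if for both signs $|\nabla u-V_\pm|\le\alpha$ on at least half of $Z_\pm$.
\end{defi}

\begin{lem}[Limits of almost optimal layers]\label{lem:limit}
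Let $u_j$ be $(\alpha_j,\beta_j)$-optimal $n_j$-deformations, where $\alpha_j,\beta_j,1/n_j\to0$. Then there is $t_*\in(-\frac12,\frac12)$, with $t_*=0$ in the boundary case, such that along a subsequence:
\begin{itemize}
\item[(a)] $\nabla u_j\to\nabla v_T(\cdot-t_*\nu)$ in $L^2_{loc}(S)$, and $\mu_{u_j}\overset*\rightharpoonup\sigma\Ha|_{\{t=t_*\}}$ in $S$.
\item[(b)] For each rectangle $D'\Subset S\cap\{\pm(t-t_*)>0\}$ there are sets $\omega_j$, covered by discs whose radii are at least $1/n_j$ and sum to $o(1)$, such that
\[
\int_{D'\setminus\omega_j}\big(|\nabla u_j-V_\pm|-\alpha_j\big)_+^2\,dx=o(1/n_j).
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: The limit has one interface.}
Let $T$ be internal. Proposition \ref{prop:comp} gives a limiting laminate $u$ in $S$, with $\nabla u=V_\pm$ on at least half of $Z_\pm$. Since the chords do not cross, they are all parallel to one side of $S$. They are not parallel to $\nu$, since otherwise $\nabla u\,\nu$ would be constant. So $\nabla u\,\tau$ is constant, and $\nabla u\in\{V_-,V_+\}$. Some chord $\{t=t_*\}$ with $|t_*|<\frac12$ has $V_-$ below it and $V_+$ above it. By Lemma \ref{lem:lower} it uses up the energy $2\sigma$, and any further chord would cost a positive amount. Hence it is the only one.

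In the boundary case we obtain a laminate in $S\cap\{t>0\}$, and the gradients converge up to $\{t=0\}$ by Remark \ref{rmk:bdry}. By Lemma \ref{lem:side} all chords are parallel to $\{t=0\}$. So $\nabla u\in\{U_0,QU_1\}$, and $\nabla u=V_+$ somewhere. If the gradient next to $\{t=0\}$ were not $V_+$, then Lemma \ref{lem:lower} and irreducibility would give $\liminf\mu_{u_j}(S)>2\sigma$. So it is $V_+$, and chords are excluded as before.

In both cases the lower bound of Lemma \ref{lem:lower} holds on all open subsets of $S$, and the total mass is at most $2\sigma+o(1)$. This proves (a).

\emph{Step 2: The estimate away from the interface.}
For the lower side of a boundary transition there is nothing to prove. Otherwise let $G_j:=\{x\in Z_\pm:|\nabla u_j-V_\pm|\le\alpha_j\}$. By (a), the part of $G_j$ on the other side of $\{t=t_*\}$ has vanishing area. After enlarging $D'$ we may therefore assume that $|G_j\cap D'|\ge|Z_\pm|/4$.

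Again by (a), the energy in a slightly larger rectangle tends to zero. Proposition \ref{prop:rigid} gives $\omega_j$ and $A_j$ with $\int_{D'\setminus\omega_j}|\nabla u_j-A_j|^2=o(1/n_j)$. Since $|\omega_j|\to0$, comparison on $G_j\cap D'\setminus\omega_j$ shows that $|A_j-V_\pm|\le\alpha_j+o(n_j^{-1/2})$. This proves (b).
\end{proof}

\begin{lem}[Halving]\label{lem:half}
For every $\kappa>0$ there is $\epsilon>0$ with the following property. If $\alpha,\beta,1/n\le\epsilon$ and there is an $(\alpha,\beta)$-optimal $n$-deformation, then there is an $(\alpha+\kappa n^{-1/2},\beta)$-optimal $\frac n2$-deformation.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples $u_j$ to which Lemma \ref{lem:limit} applies. The two squares $p+\frac12S$ with $p=t_*\nu\pm\frac12\tau$ are disjoint subsets of $S$. One of them carries at most half of the energy. For this $p$, the map $u_j^{p,1/2}$ has energy at most $2\sigma+\beta_j$ in $S$, by \eqref{eq:zoom}. By Lemma \ref{lem:limit}(b) and Chebyshev's inequality, $|\nabla u_j-V_\pm|\le\alpha_j+\kappa n_j^{-1/2}$ in $p+\frac12Z_\pm$, outside a set of vanishing area. So $u_j$ is not a counterexample for large $j$.
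\end{proof}

\begin{lem}[Optimal layers at every scale]\label{lem:all}
For all large $n$ there are $(\alpha_n,\beta_n)$-optimal $n$-deformations, with $\alpha_n=o(n^{-1/2})$ and $\beta_n=o(1)$.
\end{lem}

\begin{proof}
Fix $\kappa>0$, take $\epsilon\le\kappa$ as in Lemma \ref{lem:half}, and let $n$ be so large that $1/n$ and $4\kappa n^{-1/2}$ are at most $\epsilon$.

Definition \ref{def:layer} provides $N$-deformations $v_N\to v_T$, along a sequence $N\to\infty$, with $\mu_{v_N}(\Omega_T)\le C_T+\epsilon/10$. Their gradients converge by Proposition \ref{prop:comp} and Remark \ref{rmk:bdry}. Choose $r_N\in(\frac14,\frac12]$ such that $r_NN/n$ is a power of two. We may assume that $r_N\to r$. Lemma \ref{lem:lower}, applied to the part of the interface outside $r\bar S$, gives
\[
\limsup\mu_{v_N}(r_NS)\le2r\sigma+\epsilon/10 .
\]
So for large $N$ the map $v_N^{0,r_N}$ is a $(\kappa n^{-1/2},\epsilon)$-optimal $2^mn$-deformation, for some $m\in\N$.

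We now apply Lemma \ref{lem:half} $m$ times. The first parameter never exceeds
\[
\kappa n^{-1/2}+\sum_{k\ge1}\kappa(2^kn)^{-1/2}\le4\kappa n^{-1/2}.
\]
We arrive at a $(4\kappa n^{-1/2},\epsilon)$-optimal $n$-deformation. Since $\kappa$ was arbitrary, the lemma follows.
\end{proof}

It remains to make these layers affine away from the interface.

\begin{prop}[Cutting]\label{prop:cut}
Let $0<\rho\le1/20$. Every sequence of integers $n\to\infty$ has a subsequence along which there are $n$-deformations $w_n$, with sites $n^{-1}\Z^2$ and admissible in $2S$, such that:
\begin{itemize}
\item[(a)] $\nabla w_n\to\nabla v_T$ in $L^2(2S)$, and $\mu_{w_n}\overset*\rightharpoonup\sigma\Ha|_{\{t=0\}}$ in $2S$.
\item[(b)] $\nabla w_n=V_\pm$ in $2S\cap\{\pm t\ge5\rho\}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: A good line.}
Apply Lemma \ref{lem:limit} to the $8n$-deformations of Lemma \ref{lem:all}. Rescale them with $r=1/8$ about sites $p_n\to t_*\nu$, chosen on $\{t=0\}$ in the boundary case. We obtain $n$-deformations $u_n$ with sites $n^{-1}\Z^2$ which are admissible in $3S$ and satisfy (a). Since $\alpha_{8n}=o(n^{-1/2})$, we also have
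\[
\int_{D'\setminus\omega_n}|\nabla u_n-V_+|^2\,dx=o(1/n),\qquad D':=\{|s|<\tfrac52,\ \rho<t<2\rho\}.
\]
The rectangle $D'$ contains at least $c\rho n$ disjoint strips of width $8/n$ centered on lattice lines $\{t=\mathrm{const}\}$. Only $o(n)$ of them meet $\omega_n$. On one of the others the integral is $o(n^{-2})$. So there is a segment $\ell=\{t=t_n,\ |s|\le\frac{12}5\}$ on a lattice line, with $\rho<t_n<2\rho$, such that
\begin{equation}\label{eq:line}
\sum_{\Delta:\ \dist(\Delta,\ell)\le2/n}\big|\nabla u_n|_\Delta-V_+\big|^2=o(1),
\end{equation}
where the sum runs over triangles.

\emph{Step 2: The interpolation.}
Write $V_+=R\diag(a_1,a_2)$ with $R\in SO(2)$ and $\{a_1,a_2\}=\{a,b\}$. Either coordinate parametrizes the diagonal segment $\ell$, so we can write
\[
u_n(x)=V_+x+c_n+R\big(g_1(x_1),g_2(x_2)\big)\qquad\text{on }\ell .
\]
We choose $c_n$ such that each $g_i$ has a zero, and extend $g_i$ to $\R$ by constants. By \eqref{eq:line},
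\begin{equation}\label{eq:g}
\|g_i'\|_{L^\infty}=o(1),\qquad\|g_i'\|_{L^2}^2+\|g_i\|_{L^\infty}^2=o(1/n).
\end{equation}
Fix a smooth function $\zeta(t)$ with $\zeta=1$ for $t\le3\rho$ and $\zeta=0$ for $t\ge4\rho$, and put
\[
\psi(x):=\zeta(t)\Big(a_1\int_0^{x_1}g_1-a_2\int_0^{x_2}g_2\Big),\qquad\xi:=\Big(\frac{\partial_1\psi}{a_1},\,-\frac{\partial_2\psi}{a_2}\Big).
\]
Then $\xi=(g_1(x_1),g_2(x_2))$ on $\ell$, and $\xi=0$ for $t\ge4\rho$. The potential $\psi$ serves to make the linearized shear $a_1\partial_2\xi_1+a_2\partial_1\xi_2$ vanish, which takes care of the term $\Theta$ in \eqref{H2}. Define
\[
w_n(z):=\begin{cases}u_n(z)&\text{at sites with }t\le t_n,\\ V_+z+c_n+R\,\xi(z)&\text{at sites with }t>t_n.\end{cases}
\]
The two expressions agree on $\ell$. By \eqref{eq:line} and \eqref{eq:g}, $\nabla w_n=V_++o(1)$ uniformly on all modified triangles which meet $2S$. So $w_n$ is admissible there, and the gradients still converge.

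\emph{Step 3: The energy.}
The sites with $t<t_n$ keep their energy. Each of the $O(n)$ sites in $\ell\cap2S$ has $h_{w_n}=o(1)$ by \eqref{H2}, so together they contribute $o(1)$ to $\mu_{w_n}$.

Consider a site $z\in2S$ with $t>t_n$. Let $D_i\xi$ denote the forward or the backward difference quotient at $z$ in direction $e_i$. The terms of $\Theta$ are the absolute values of
\[
(a_1e_1+D_1\xi)\cdot(a_2e_2+D_2\xi)=a_1D_2\xi_1+a_2D_1\xi_2+D_1\xi\cdot D_2\xi .
\]
Here $a_1D_2\xi_1+a_2D_1\xi_2$ is the difference of the means of $\partial_1\partial_2\psi$ over two bonds at $z$. The function $\partial_1\partial_2\psi$ contains no derivative of $g_1$ or $g_2$. By \eqref{eq:g} its Lipschitz constant on $3S$ is $o(1)$, so the difference is $o(1/n)$. Moreover $|\partial_i\xi|\le|g_i'(x_i)|+o(n^{-1/2})$. Thus \eqref{H2} gives, uniformly in $z$,
\[
h_{w_n}(z)\le Cn\sum_{i=1}^2\int_{z_i-1/n}^{z_i+1/n}|g_i'|^2+o(1/n).
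\]
There are $O(n^2)$ such sites, and $O(n)$ for each value of $z_i$. Their contribution to $\mu_{w_n}$ is therefore at most $Cn\sum_i\|g_i'\|_{L^2}^2+o(1)=o(1)$.

This proves (a), and (b) for the upper sign. For a boundary transition, (b) already holds for the lower sign. For an internal one we repeat the construction in $\{t<0\}$.
\end{proof}

\subsection{Proof of the $\Gamma$-convergence result}\label{sec:Gamma}

\begin{proof}[Proof of the $\Gamma$-$\liminf$ inequality]
We may pass to a subsequence along which $nH_n(u_n)$ converges to its lower limit, and assume that this limit is finite. By Proposition \ref{prop:comp} and Remark \ref{rmk:bdry}, $u_n\to u$ in $H^1(\Omega)$, and $u$ is a laminate with chords of finite total length. The traces converge, so $u$ satisfies \eqref{eq:bc}. By Lemma \ref{lem:side} there are finitely many chords, and $u\in X$. Now apply Lemma \ref{lem:lower} in disjoint open neighborhoods, within $\{|x_2|<1\}$, of the relative interiors of $\Sigma_0,\dots,\Sigma_{L+1}$. This gives $\liminf nH_n(u_n)\ge\sum_kC_{T_k}$.
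\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\limsup$ inequality]
Let $u\in X$, and let $V_k$ be its gradient between $\Sigma_k$ and $\Sigma_{k+1}$. The $\Gamma$-$\limsup$ is lower semicontinuous. So we may replace $u$ by arbitrarily close maps in $X$ whose energy is not larger.

\emph{Step 1: Separating the interfaces.}
The segments $\Sigma_k$ may touch at their end points. Let $(m_k,0)$ be their midpoints. Put $d_k=0$ if $\Sigma_k$ and $\Sigma_{k+1}$ are parallel, and $d_k=2$ otherwise. Then $m_{k+1}-m_k\ge d_k$, with strict inequality exactly when the two closed segments are disjoint.

We claim that at least one of these inequalities is strict. If not, then all $d_k$ equal $2$. As $m_{L+1}-m_0=8$, there are then three chords, with normals $(1,-1)$, $(1,1)$, $(1,-1)$. By \eqref{eq:twin}, $V_0=U_0$ leads to $V_3=Q^{-3}U_1$, and $V_0=QU_1$ leads to $V_3=Q^4U_0$. Since $V_3\in\{U_0,QU_1\}$, in both cases $Q^4=\mathrm{Id}$. This contradicts $0<|\vartheta|<\pi/2$.

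Hence an arbitrarily small change of $m_1,\dots,m_L$ makes all the inequalities strict. Keeping the normals, the gradients and the left boundary values, we obtain a nearby map in $X$ with the same energy. Here we use that the constant $c$ in \eqref{eq:bc} is free.

Next, if a boundary transition is reducible, we insert a thin layer with gradient $V'$ along that side. By \eqref{eq:red} this does not increase the energy. We may thus assume that the closed segments $\Sigma_k$ are disjoint and that all $T_k$ are irreducible.

\emph{Step 2: Gluing.}
It suffices to construct a recovery sequence along some subsequence of any given sequence $n\to\infty$. Indeed, for each $\delta>0$ we can apply this to a sequence which realizes
\[
\limsup_{n\to\infty}\ \inf\big\{nH_n(v):\ v\in\mathcal A_n^{F_\lambda},\ \|v-u\|_{L^1(\Omega)}<\delta\big\},
\]
and then let $\delta\to0$ by a diagonal argument.

Choose $\rho\le1/20$ so small that the $7\rho$-neighborhoods of the lines through the $\Sigma_k$ are disjoint within $\{|x_2|\le1+\rho\}$. Along a common subsequence, Proposition \ref{prop:cut} provides layers $w_n^k$ for all $T_k$. Let $p_n^k:=(\lfloor nm_k\rfloor/n,0)$. In the coordinates of $T_k$, the set
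\[
W_k:=\{|x_2|\le1+\rho,\ |t|\le6\rho\}
\]
is a compact subset of $2S$. We put
\[
u_n:=w_n^k(\cdot-p_n^k)+c_n^k\qquad\text{on }p_n^k+W_k,
\]
and let $u_n$ be affine with gradient $V_k$ between the $k$-th of these sets and the next. By Proposition \ref{prop:cut}(b), the constants $c_n^k$ can be chosen from left to right such that $u_n$ is continuous and $u_n=F_\lambda x$ on $\Sigma_0$. Then $u_n-F_\lambda x$ is constant beyond $\Sigma_{L+1}$. After extending $u_n$ to the remaining sites in accordance with \eqref{eq:bc}, we have $u_n\in\mathcal A_n^{F_\lambda}$.

By Proposition \ref{prop:cut}(a), $\nabla u_n\to\nabla u$ in $L^2(\Omega)$, and hence $u_n\to u$ in $L^1(\Omega)$. The affine parts carry no energy, by \eqref{H2}. Therefore
\[
\limsup nH_n(u_n)\le\sum_{k=0}^{L+1}\limsup\mu_{w_n^k}\big(W_k\cap\{|x_2|\le1\}\big)\le\sum_{k=0}^{L+1}2\sqrt2\,\sigma_{T_k}=E_{surf}(u).
\]
This completes the proof of Theorem \ref{thm}.
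\end{proof}

\end{document}
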